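# Passing the intention-to-treat effect of an active control from one trial to the next: Sharp limits on biocreep, and minimax inference in networks of trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Once a placebo arm becomes unethical, each new drug is compared with an earlier one, and evidence of efficacy must be handed down a chain of active-controlled trials. Regulators have long feared that such a chain ends in the approval of useless drugs, a phenomenon called biocreep. We determine when it can be prevented, in a normal model in which every trial transports perfectly to the target population. Even in this model, the synthesis and fixed-margin methods eventually approve almost every drug, including inert ones. Let $n_t$ be the size of trial $t$. Biocreep can be prevented indefinitely by some approval rule if and only if $\sum 1/n_t<\infty$, and by a rule with pre-specified margins if and only if $\sum\sqrt{\log n_t}/n_t<\infty$. If sponsors choose their own active controls, the condition is $\sum 1/\sqrt{n_t}<\infty$. In each case we give matching finite-sample bounds, the exact asymptotic constant, and a rule that attains it. For post hoc analyses, we construct confidence intervals of minimax length, up to constants, in any network of trials whose drugs were selected after their results were seen.

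## 1 Introduction

### 1.1 From TDF/FTC to cabotegravir and beyond

Daily oral TDF/FTC was shown to prevent HIV infection in placebo-controlled trials. It then served as the active control (AC) in HPTN 084, a trial of long-acting cabotegravir with no placebo arm. He, Gao, Dukes, Delany-Moretlwe and Zhang (2023) gave assumptions under which the intention-to-treat (ITT) effect of an AC against placebo can be carried from a historical trial to such a study, and they proposed efficient estimators.

They name two uses for this effect. At the design stage it sets the non-inferiority (NI) margin. In a post hoc analysis it yields the effect of the new drug against placebo, which is needed when that drug becomes the AC of a later trial. The step is therefore meant to be repeated. We ask how many times it can be repeated, and at what cost.

### 1.2 Serial active-controlled trials; biocreep; a further source of bias

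Biocreep is the gradual loss of efficacy that occurs when each approved drug is slightly worse than its control (Fleming, 2008). He et al. address three obstacles to a single step: heterogeneity in treatment effects, in compliance, and in populations. A chain adds a fourth. A drug becomes an AC because its trial succeeded, so its estimated effect is too favorable on average. Over $K$ generations, sampling error grows like $\sqrt K$, but this selection bias can grow like $K$. It remains when the other three obstacles have been removed.

### 1.3 Regulatory practice; related literature; open questions

FDA guidance describes two tests (Food and Drug Administration, 2016). The synthesis method adds the variances of the historical and current trials. The fixed-margin method adds their standard errors.

Serial use of these tests has mainly been studied by simulation (Everson-Stewart and Emerson, 2010; Odem-Davis and Fleming, 2015). The first of these studies found biocreep to be rare unless the effect of the AC changed between trials. Feng, Emerson and Simon (2021) gave approval policies with error control for updates of prediction software, where an update can be compared directly with all earlier versions. We know of no earlier result that says what the best rule can achieve along a chain.

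Several of our tools come from elsewhere.

- The closest technical work is Chen, Lei, Sudijono, Sun and Xie (2025). They use Stein's identity and the sinc kernel to estimate the payoff from thresholding $K$ fixed normal means, and show that a factor $\sqrt{\log K}$ in mean squared error is unavoidable. We use their kernel, and our logarithm has the same origin. Here the effects and thresholds react to earlier results, the standard errors are arbitrary, and the guarantee holds at all times.
- Sharp constants for the related problem of estimating an analytic density go back to Golubev and Levit (1996).
- Splitting a normal estimate by added noise is a standard device (Rasines and Young, 2023).
- Without selection, the variance of an indirect comparison is an effective resistance (Rücker, 2012). With selection, we meet the Gaussian field of Bolthausen and Kistler (2006), who computed its limiting free energy. We choose weights by a duality argument in the manner of Donoho (1994).

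### 1.4 Our contribution

Theorem 1 shows that both standard methods, applied along a chain of equally sized trials, reject only $O(\sqrt K)$ of the first $K$ drugs, even if none of them works.

Theorem 2, the main result, determines the smallest effect that any rule can reliably separate from placebo along a chain. It implies the following sample size requirements.

| Choice of AC | Approval rule | Order of the size needed for each of $K$ equal trials | Sustainable forever if and only if |
|---|---|---|---|
| Last approved drug | Any | $K$ | $\sum 1/n_t<\infty$ |
| Last approved drug | Pre-specified margin | $K\sqrt{\log K}$ | $\sum\sqrt{\log n_t}/n_t<\infty$ |
| Sponsor's choice | Any | $K^2$ | $\sum 1/\sqrt{n_t}<\infty$ |

Theorem 3 treats selection in an arbitrary network, where a convex program takes the place of effective resistance. All proofs are in the Appendix.

## 2 Notation and framework

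Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

### 2.1 Trials and the transport assumption

Drugs $t=1,\dots,K$ arrive in turn, where $K\le\infty$. Let $\theta_t\in\mathbb R$ be the ITT effect of drug $t$ against placebo in a common target population, with larger values better. Placebo is drug $0$, and $\theta_0=0$.

Trial $t$ compares drug $t$ with a control $j(t)$. The control is placebo until some drug has been approved, and an approved drug thereafter. Its effect is $\eta_t=\theta_{j(t)}$.

**Assumption 1 (Exact transport).** Trial $t$ reports
$$Y_t=\theta_t-\eta_t+\sigma_t\varepsilon_t .$$
The standard errors $\sigma_t>0$ are fixed and known. Each $\varepsilon_t$ is standard normal and independent of everything determined before it, including $\theta_t$ and $j(t)$.

This is the large-sample model one obtains when adjustment for covariates and compliance succeeds completely. Every trial is published, whatever its result.

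### 2.2 Approval rules and pipelines

An *approval rule* sets $A_t\in\{0,1\}$ from the public record of controls, results and decisions, up to and including $Y_t$. It may use independent random numbers, which become public once used.

A *margin rule* has the form $A_t=1\{Y_t>c_t\}$, where $c_t$ is announced before drug $t$ is submitted. Thus $-c_t$ is a pre-specified NI margin for the point estimate. It may depend on all earlier trials in any way.

A *pipeline* generates the drugs. It may choose $\theta_t$ using the earlier true effects, the public record and its own random numbers. We consider three regimes.

- **any:** the control is the most recently approved drug, and every approval rule is allowed.
- **mar:** the control is the most recently approved drug, and only margin rules are allowed.
- **free:** the pipeline also chooses the control among the approved drugs, and every approval rule is allowed.

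### 2.3 Mistakes and resolution

Fix $\alpha\in(0,1/10]$. Given $\Delta>0$, a *mistake* is the approval of a drug with $\theta_t\le0$ or the rejection of a drug with $\theta_t\ge\Delta$.

The *resolution* of a regime is the infimum of those $\Delta$ for which some rule, under every pipeline, makes no mistake with probability at least $1-\alpha$. We denote the three resolutions by $\Delta_{\rm any}$, $\Delta_{\rm mar}$ and $\Delta_{\rm free}$. When $K=\infty$, we say that *biocreep is preventable* if the resolution is finite.

The usual indirect estimates are $\tilde\theta_0=0$ and $\tilde\theta_t=\tilde\theta_{j(t)}+Y_t$. Put $\tilde\eta_t=\tilde\theta_{j(t)}$ and $E_t=\tilde\eta_t-\eta_t$. When the control is the most recently approved drug,
$$E_t=\sum_{s<t}A_s\sigma_s\varepsilon_s. \tag{1}$$

## 3 The standard methods; the limits of all methods

### 3.1 The synthesis and fixed-margin methods

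Let $\sigma_t=\sigma$, let the control be the most recently approved drug, and let $m_t$ count the approvals before trial $t$. Suppose a fraction $1-\rho$ of the effect of the AC must be retained, where $0<\rho\le1$. Both methods are margin rules of the form
$$c_t=\min\{\bar c,\ g(m_t)-\rho\tilde\eta_t\}. \tag{2}$$
With critical value $z>0$, the synthesis method has $g(m)=z\sigma\sqrt{1+\rho^2m}$, and the fixed-margin method has $g(m)=z\sigma(1+\rho\sqrt m)$. One may take $\bar c=\infty$, or take $\bar c=z\sigma$ so that a finding of superiority always suffices.

**Theorem 1.** *Let $g\ge0$ be nondecreasing with bounded increments. Under rule (2) and any pipeline with $|\theta_t|\le\Theta$, the expected number of rejections among the first $K$ drugs is at most*
$$C\{g(K)+\sqrt K\},$$
*where $C$ depends only on $g,\rho,\bar c,\sigma$ and $\Theta$.*

For both methods the bound is $O(\sqrt K)$. If every submitted drug is inert, the fraction approved therefore tends to one. No fixed significance level or retention fraction prevents this, and neither does a correction of the form (2) with $g(m)=o(m)$. The constant grows rapidly with $\Theta/\sigma$, so the theorem is compatible with simulations of short chains.

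### 3.2 The resolution of a chain

Define
$$V=\sum_t\sigma_t^2,\qquad L_t=\sqrt{\log(eV/\sigma_t^2)},\qquad U=\sum_t\sigma_t^2L_t,\qquad S=\sum_t\sigma_t,$$
with $U=\infty$ if $V=\infty$. Put $v=\varphi(0)/\pi=(2\pi^3)^{-1/2}$. For a standard Brownian motion $W$, define $w_\alpha$ by $P(\sup_{[0,1]}|W|>w_\alpha)=\alpha$.

**Theorem 2.** *Suppose Assumption 1 holds.*

*(i) For every finite or infinite sequence $(\sigma_t)$, up to factors depending only on $\alpha$,*
$$\Delta_{\rm any}\asymp\sqrt V,\qquad \Delta_{\rm mar}\asymp\sqrt U,\qquad \Delta_{\rm free}\asymp S .$$
*In each relation, one side is infinite exactly when the other is.*

*(ii) Along any sequence of finite designs with $\max_t\sigma_t^2/V\to0$,*
$$\Delta_{\rm any}\sim2w_\alpha\sqrt V,\qquad \Delta_{\rm mar}\sim2w_\alpha\sqrt{vU},\qquad \Delta_{\rm free}\sim\sqrt{2/\pi}\,S .$$

If $\sigma_t^2\propto1/n_t$ and $V<\infty$, then $L_t\sim\sqrt{\log n_t}$. Part (i) therefore gives the following criteria.

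**Corollary 1.** *Let $K=\infty$ and $\sigma_t^2\propto1/n_t$, with $n_t\ge2$. In the regimes any, mar and free, biocreep is preventable if and only if, respectively,*
$$\sum_t\frac1{n_t}<\infty,\qquad \sum_t\frac{\sqrt{\log n_t}}{n_t}<\infty,\qquad \sum_t\frac1{\sqrt{n_t}}<\infty .$$

These results bear on the choice between adding variances and adding standard errors. If the AC is chosen by a known rule, selection bias can be removed and variances essentially add. If sponsors choose the AC for undisclosed reasons, standard errors add for every method, even though all trials are published.

## 4 Estimation and inference

### 4.1 Choosing the margin in the design stage

Each optimal rule keeps an estimate $\hat\eta_t$ of the effect of the current AC and compares $\hat\eta_t+Y_t$ with $\Delta/2$.

**Regime free.** Use the margin rule $c_t=\Delta/2-\tilde\eta_t$.

**Regime any.** Fix $\gamma>0$ and draw independent standard normal variables $\zeta_t$. Start from $\hat\eta_1=0$. Approve drug $t$ if $\hat\eta_t+Y_t+\gamma\sigma_t\zeta_t>\Delta/2$, and set
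$$\hat\eta_{t+1}=\hat\eta_t+A_t(Y_t-\sigma_t\zeta_t/\gamma).$$

**Regime mar.** Start from $\hat\eta_1=0$, announce $c_t=\Delta/2-\hat\eta_t$, and set
$$\hat\eta_{t+1}=\hat\eta_t+A_tY_t-\sigma_t\,k_{L_t}\!\left(\frac{Y_t-c_t}{\sigma_t}\right),\qquad k_L(x)=\frac{\sin Lx}{\pi x}. \tag{3}$$

The last term in (3) is subtracted after failed trials as well as successful ones. It removes the selection bias whatever margins were used.

**Proposition 1.** *Let $U<\infty$, and let the control be the most recently approved drug. For every margin rule and every pipeline, the estimator (3) satisfies $\hat\eta_t-\eta_t=M_t+r_t$. Here $|r_t|\le\sqrt V/5$, and $M$ is a mean-zero martingale with total predictable variation at most*
$$\sum_t\sigma_t^2\bigl(1+\sqrt{vL_t}\bigr)^2\le2U .$$

### 4.2 Post hoc analysis of an arbitrary network

Consider a fixed, finite network with drug positions $i=1,\dots,p$ and two-arm trials $e$. After division by its standard error, trial $e$ estimates $x_e^\top\theta$. The known vector $x_e$ has support $P_e$ of size one or two.

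For example, $x_e^\top\theta=(a\theta_i-a'\theta_{i'})/\sigma_e$ allows known, trial-specific compliance rates $a$ and $a'$. In that case $\theta_i$ is the effect of taking drug $i$, as in the product decomposition of He et al. Let $X$ have rows $x_e^\top$. The target is $\ell^\top\theta$, for a nonzero $\ell$ in the row space of $X$.

**Assumption 2 (Selection among candidates).** Position $i$ has $N_i\ge2$ candidate drugs with arbitrary effects. For each trial $e$ and each choice of candidates for the positions in $P_e$, there is an independent standard normal error. One candidate per position is selected by an unknown, possibly randomized mechanism that may depend on all effects and errors. The analyst sees $Y=X\theta+\varepsilon$ for the selected candidates only.

For example, the analyst may have every trial of the marketed drugs but no trials of the abandoned ones. Define
$$\mathcal U=\Bigl\{u:\ \sum_{e:P_e\subseteq T}u_e^2\le2\sum_{i\in T}\log N_i\ \text{ for all }T\subseteq\{1,\dots,p\}\Bigr\},\qquad D=\max\{\ell^\top h: Xh\in\mathcal U\}.$$
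Let $\mu(N)=\Phi^{-1}(2^{-1/N})$ and $\kappa=\min_i\mu(N_i)/\sqrt{2\log N_i}$. The ratio $\mu(N)/\sqrt{2\log N}$ is positive for $N\ge2$ and tends to $1$. Hence $\kappa$ exceeds a positive absolute constant.

**Theorem 3.** *Suppose Assumption 2 holds.*

*(i) There are weights $f$ with $X^\top f=\ell$ and $\max_{u\in\mathcal U}f^\top u=D$. They satisfy $\|f\|\le D/\sqrt{2\log\min_iN_i}$. Under every selection mechanism, the interval*
$$f^\top Y\pm\bigl(D+z_{\alpha/2}\|f\|\bigr)$$
*covers $\ell^\top\theta$ with probability at least $1-\alpha$.*

*(ii) There are two scenarios in which $Y$ has the same law and the target equals $\kappa D/\sqrt2$ and $-\kappa D/\sqrt2$, respectively. In these scenarios, every valid interval has length at least $\sqrt2\kappa D$ with probability at least $1-2\alpha$.*

*(iii) Fix the network and $\delta\in(0,1)$, and let all $N_i=N\to\infty$. There are two scenarios with targets $\pm(1-\delta)D$ whose laws of $Y$ are at total variation distance $o(1)$.*

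The interval in (i) thus has minimax length up to a factor depending only on $\alpha$, for every network and every target. By (iii), that factor tends to one as $N\to\infty$.

By Hall's theorem, $u\in\mathcal U$ exactly when each $u_e^2$ can be divided among the positions in $P_e$ so that position $i$ receives at most $2\log N_i$. Hence $D$ and $f$ come from a convex program of size linear in the network, and its dual.

## 5 Examples

**A chain of trials with 80% power.** Each approved drug has its advantage overestimated by $\sigma\varphi(z_{0.2})/0.8\approx0.35\sigma$ on average. After 32 approvals, the accumulated bias exceeds the whole allowance of $1.96\sigma\sqrt{32}$ for sampling error. By comparison, over 100 equal trials the estimator (3) has bias at most $2\sigma$. The standard deviation of its martingale part is at most $1.55\sqrt V$.

**A chain in the post hoc model.** Let all $N_i=N$ and $\lambda=\sqrt{2\log N}$. Take a chain from placebo with $\sigma_1\ge\dots\ge\sigma_p$, and target the last drug. Then $D=\lambda\sum_t\sigma_t$. Indeed, $u_t\equiv\lambda$ is feasible. For the reverse inequality, use $u_t\le(\lambda+u_t^2/\lambda)/2$, the constraints $\sum_{t\le k}u_t^2\le k\lambda^2$, and summation by parts. Theorem 3 thus extends the fixed-margin practice of adding standard errors to all networks.

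**A complete network.** Compare every pair among $p$ drugs and placebo once, with standard error $\sigma$, and target $\theta_1$. The usual standard error is $\sigma\sqrt{2/(p+1)}$, which tends to zero. However, $D=\lambda\sigma$ for every $p$. The constraint for $T=\{1\}$ gives the upper bound, and $h=(\lambda\sigma,0,\dots,0)$ attains it. In this network, indirect evidence through selected drugs does not reduce $D$ at all.

## 6 Discussion

Placebo-controlled evidence loses value each time it is handed on, even when it transports perfectly. Imperfect transport makes matters worse. If each trial carries an independent normal transport error of fixed positive variance, that variance enters $\sigma_t^2$. Then $V=\infty$, and no growth in sample size prevents biocreep.

Two practical points follow. First, a regulator gives up little by using pre-specified margins, provided the historical estimate is corrected for selection. Second, a regulator gives up a great deal by leaving the choice of AC to sponsors.

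The results have limits. They concern normal estimates with known variances, and the lower bounds are worst cases over pipelines and selection mechanisms. Convergence to the constant for $\Delta_{\rm mar}$ is very slow, so Proposition 1 is the better guide at realistic $K$. A regulator who can ethically keep one old comparator in every trial avoids the chain altogether. Finally, Theorem 3 takes the shape of the network as fixed, and we have not determined how much trials of abandoned drugs would help in a network with cycles.

## Appendix A. Proof of Theorem 1

The thresholds are bounded above. This is clear if $\bar c<\infty$. Otherwise, let $d$ bound the increments of $g$. A rejection leaves the threshold unchanged, and an approval gives
$$c_{t+1}\le c_t+d-\rho Y_t\le(1-\rho)c_t+d .$$
Hence $c_t\le\max\{g(0),d/\rho\}$.

Put $u_t=(c_t-\theta_t+\eta_t)/\sigma$, which is therefore bounded above. The conditional probability of rejection is $\Phi(u_t)$. Since $\Phi/\varphi$ is increasing, $\Phi(u_t)\le C_1\varphi(u_t)$ for a constant $C_1$. It suffices to bound $\mathbb E\sum_{t\le K}\varphi(u_t)$.

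Since $\mathbb E[\varepsilon1\{\varepsilon>u\}]=\varphi(u)$, equation (1) gives
$$E_t=\sigma\sum_{s<t}\varphi(u_s)+M_t,$$
where $M$ is a martingale with $\mathbb EM_{K+1}^2\le\sigma^2K$.

By (2), $\sigma u_t\le g(K)+2\Theta-\rho E_t$ for $t\le K$. Let $H=\{g(K)+2\Theta+\sigma\sqrt{2\log K}\}/\rho$. Then $E_t>H$ implies $\varphi(u_t)\le1/K$.

Let $t^*$ be the last $t\le K+1$ with $E_t\le H$. It exists because $E_1=0$. Splitting the sum at $t^*$ gives
$$\sigma\sum_{t\le K}\varphi(u_t)\le(E_{t^*}-M_{t^*})+2\sigma\le H+2\sigma+\max_{t\le K+1}|M_t| .$$
By Doob's inequality, the last term has mean at most $2\sigma\sqrt K$. ∎

## Appendix B. Proofs of Proposition 1 and Theorem 2

In the setting of part (ii) we use the following facts without comment: $\min_tL_t\to\infty$, $U/V\to\infty$, $S/\sqrt V\to\infty$, and $\max_t\sigma_t^2L_t^q/V\to0$ for each fixed $q$.

### B.1 Proof of Proposition 1

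Condition on everything before $\varepsilon_t$, and put $u=(c_t-\theta_t+\eta_t)/\sigma_t$ and $L=L_t\ge1$. The error $\hat\eta-\eta$ increases by $\sigma_t\xi_t$, where
$$\xi_t=\varepsilon_t1\{\varepsilon_t>u\}-k_L(\varepsilon_t-u).$$
The first term has mean $\varphi(u)$ and the second has mean $(k_L*\varphi)(u)$. The Fourier transform of $k_L$ is the indicator of $[-L,L]$, so
$$|\mathbb E\xi_t|\le\frac1{2\pi}\int_{|\omega|>L}e^{-\omega^2/2}\,d\omega\le\frac{e^{-L^2/2}}{\pi}=\frac{\sigma_t}{\pi\sqrt{eV}} .$$
Multiplying by $\sigma_t$ and summing gives $|r_t|\le\sqrt V/(\pi\sqrt e)\le\sqrt V/5$.

Also $\mathbb Ek_L(\varepsilon_t-u)^2\le\varphi(0)\int k_L^2=vL$. Minkowski's inequality gives $\mathbb E\xi_t^2\le(1+\sqrt{vL})^2\le2L$. ∎

### B.2 Upper bounds

**Regime free.** A mistake requires $|\tilde\theta_t-\theta_t|\ge\Delta/2$ for some $t$. The error $\tilde\theta_t-\theta_t$ is a sum of $\sigma_s\varepsilon_s$ over a subset of the trials. It therefore lies between $-\sum\sigma_s\varepsilon_s^-$ and $\sum\sigma_s\varepsilon_s^+$. Each of the sums $\sum\sigma_s\varepsilon_s^\pm$ has mean $\varphi(0)S$ and variance at most $V$. Chebyshev's inequality gives
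$$\Delta_{\rm free}\le2\varphi(0)S+2\sqrt{2V/\alpha}.$$
Since $\sqrt V\le S$ and $2\varphi(0)=\sqrt{2/\pi}$, both upper bounds follow.

**Regime any.** A mistake requires $|\hat\eta_t-\eta_t+\sigma_t(\varepsilon_t+\gamma\zeta_t)|\ge\Delta/2$ for some $t$. By a union bound with fourth moments,
$$P\Bigl(\sup_t\sigma_t|\varepsilon_t+\gamma\zeta_t|>x\Bigr)\le3(1+\gamma^2)^2\,V\max_t\sigma_t^2/x^4. \tag{4}$$
This supremum is $O_P(\sqrt V)$ in general and $o_P(\sqrt V)$ in (ii).

The variable $\varepsilon_t-\zeta_t/\gamma$ is independent of the past and of $\varepsilon_t+\gamma\zeta_t$, which together determine $A_t$. Given the past and $A_t$, the increment of $\hat\eta-\eta$ is therefore centered normal with variance $A_t\sigma_t^2(1+\gamma^{-2})$. So $\hat\eta-\eta$ can be realized as a Brownian motion observed at stopping times no later than $(1+\gamma^{-2})V$. Taking $\gamma=1$ proves (i). Taking $\gamma$ fixed but arbitrarily large proves (ii).

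**Regime mar.** A mistake requires $|M_t+r_t+\sigma_t\varepsilon_t|\ge\Delta/2$ for some $t$. Part (i) follows from Proposition 1, Doob's inequality and (4) with $\gamma=0$.

For (ii), take any sequence of pipelines. The terms $r_t$ and $\sigma_t\varepsilon_t$ are uniformly $o_P(\sqrt U)$. The predictable variation of $M$ is at most $(1+o(1))vU$. Since $|\xi_t|\le|\varepsilon_t|+L_t/\pi$, the fourth moments of its increments sum to $O(\sum\sigma_t^4L_t^4)=o(U^2)$.

Continue $M$ with small independent normal steps. A martingale array satisfying Lyapunov's condition, indexed by its predictable variation, converges weakly to Brownian motion (Durrett and Resnick, 1978). Thus
$$\limsup P\bigl(\max_t|M_t|\ge x\sqrt{vU}\bigr)\le P\bigl(\sup\nolimits_{[0,1]}|W|\ge x\bigr),$$
which is less than $\alpha$ when $x>w_\alpha$. ∎

In the rest of Appendix B, we fix $\Delta$ and a rule whose probability of a mistake is at most $\alpha$ under every pipeline.

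### B.3 A lower bound for all three regimes

Let $V_t=\sum_{s\le t}\sigma_s^2$ and fix a finite $k\le K$. For $t\le k$, compare the pipeline $\theta_t=\Delta$ with the pipeline $\theta_t=\Delta(1-V_t/V_k)$. Both use the most recently approved drug as the control.

The event that the first $k$ drugs are all approved is determined by the vector $(\theta_t-\theta_{t-1}+\sigma_t\varepsilon_t)_{t\le k}$ and the rule's random numbers. Its probability is at least $1-\alpha$ under the first pipeline. Under the second it is at most $\alpha$, because $\theta_k=0$.

The two normal vectors are at Mahalanobis distance $\Delta/\sqrt{V_k}$. The Neyman–Pearson lemma gives $\Delta\ge2z_\alpha\sqrt{V_k}$, and hence
$$\Delta\ge2z_\alpha\sqrt V. \tag{5}$$
This proves (i) in regime any. From now on we may assume $V<\infty$.

### B.4 Lower bound in regime free

Fix $\tau>0$ and a large number $\Lambda$. Call trial $s$ *masked* if the pipeline submits
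$$\theta_s=\Lambda-E_s+\sigma_s\tau g_s,$$
where $g_s$ is a fresh standard normal variable. Then $Y_s=\Lambda-\tilde\eta_s+\sigma_sZ_s$ with $Z_s=\tau g_s+\varepsilon_s$. The variable
$$\nu_s=(\tau\varepsilon_s-g_s)/\sqrt{1+\tau^2}$$
is standard normal and independent of $Z_s$. Its correlation with $\varepsilon_s$ is $\beta=\tau/\sqrt{1+\tau^2}$. The pipeline can compute $\nu_s$ after the trial.

Call trial $t$ a *probe at level $x$* if the pipeline submits $\theta_t=x-E_t$. Then $Y_t=x-\tilde\eta_t+\sigma_t\varepsilon_t$.

Fix a finite $k\le K$. Let the trials before $k$ be masked, and let trial $k$ be a probe at level $\Delta/2$. Since $|E_s|\le\sum_{r<s}\sigma_r|\varepsilon_r|$, we can choose $\Lambda$ so that, with probability at least $0.99$, every masked drug has $\theta_s\ge\Delta$.

We define two pipelines, labeled $+$ and $-$. In both, the first approved drug becomes the control. In pipeline $\pm$, a later approved drug $s$ replaces the control exactly when $\pm\nu_s>0$. These indicators are fair coins, independent of the $Z_s$, of $\varepsilon_k$ and of the rule's random numbers. The public record, including $A_k$, therefore has the same law under both pipelines.

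If $k\ge2$ and all masked drugs are approved, then
$$E_k=\sigma_1\varepsilon_1+\sum_{1<s<k}\sigma_s\varepsilon_s1\{\pm\nu_s>0\}.$$
The right side has variance at most $V$ and mean $\pm m$, where $m=\beta\varphi(0)\sum_{1<s<k}\sigma_s$. It lies within $2\sqrt V$ of its mean with probability at least $3/4$.

Suppose that $m-2\sqrt V\ge\Delta/2$. Under $+$, with probability at least $1-0.01-1/4-\alpha>1/2$, we have $\theta_k\le0$ and $A_k=0$. Under $-$, with the same bound, we have $\theta_k\ge\Delta$ and $A_k=1$. This contradicts the equality of laws.

Hence $\Delta>2m-4\sqrt V$. Let $\tau\to\infty$ and $k\to K$, and use $\sigma_1+\sigma_k\le2\sqrt V$. We obtain
$$\Delta\ge2\varphi(0)S-6\sqrt V .$$
This proves (ii). Together with (5), it proves (i). ∎

### B.5 The constant in regime any

Rescale so that $V=1$, and suppose a fixed $\Delta$ is achievable along a subsequence of designs. Fix an integer $I$, a mesh $\delta>0$, and a large multiple $R$ of $\delta$.

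For $i\le I$, let $t_i$ be the last index with $V_{t_i}\le i/(I+1)$. Immediately after $t_i$, run one probe at each level $-R,-R+\delta,\dots,R$. These groups of probes eventually fit and do not overlap. Mask all other trials. Let $\tau\to\infty$ along the sequence, and let $\Lambda$ grow so fast that all masked drugs have $\theta_s\ge\Delta$ with probability tending to one.

Let $W_i$ be the sum of $\sigma_s\nu_s$ over masked trials $s\le t_i$. The vector $(W_i)$ is centered normal and independent of the entire public record. It converges in law to $\bigl(W(i/(I+1))\bigr)_{i\le I}$.

The number of probes is bounded, and $\operatorname{Var}(\varepsilon_s-\nu_s)=2(1-\beta)\to0$. By (1), with probability at least $1-\alpha-o(1)$, there is no mistake and $|E_t-W_i|\le\delta$ at every probe $t$ of every group $i$.

Suppose this happens and $\max_i|W_i|\le R-\Delta-\delta$. In each group, the top probe is then approved and the bottom probe is rejected. Let $b_i$ be the lowest approved level in group $i$, or $R$ if there is none. Since level $b_i$ is approved and level $b_i-\delta$ is rejected,
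$$|W_i-(b_i-\Delta/2)|\le\Delta/2+2\delta\quad\text{for all }i .$$

The vector $(b_i)$ is independent of $(W_i)$. Translating a symmetric convex set cannot increase its probability under a centered normal law (Anderson, 1955). Therefore
$$1-\alpha\le P\Bigl(\max_{i\le I}\bigl|W\bigl(\tfrac i{I+1}\bigr)\bigr|\le\tfrac\Delta2+2\delta\Bigr)+P\bigl(\sup\nolimits_{[0,1]}|W|>R-\Delta-\delta\bigr).$$
Letting $R\to\infty$, $\delta\to0$ and $I\to\infty$ gives $\Delta\ge2w_\alpha$. ∎

### B.6 Lower bound in regime mar

**Step 1: a margin rule estimates $E_t$.** For every pipeline and every $\delta\ge0$,
$$P\bigl(\eta_t+c_t\notin(-\delta,\Delta+\delta)\text{ for some }t\bigr)\le\frac{\alpha}{\Phi(\delta/\max_t\sigma_t)}. \tag{6}$$
To see this, alter the pipeline at the first such $t$. Submit $\theta_t=0$ if $\eta_t+c_t\le-\delta$, and submit $\theta_t=\Delta$ otherwise. A mistake then follows with conditional probability at least $\Phi(\delta/\sigma_t)$.

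Define the statistic $\hat E_t=\tilde\eta_t+c_t-\Delta/2$. Outside the event in (6), we have $|\hat E_t-E_t|<\Delta/2+\delta$ for all $t$.

**Step 2: drugs near the margin.** Let the pipeline submit $\theta_s=\eta_s+c_s+\sigma_sg_s$, where the $g_s$ are independent with laws $G_s$. The record is then a function of the rule's random numbers and the independent variables
$$Z_s=(Y_s-c_s)/\sigma_s=g_s+\varepsilon_s,$$
which have densities $q_s=G_s*\varphi$. By (1), $E_t=\sum_{s<t}\sigma_s\varepsilon_s1\{Z_s>0\}$. Hence
$$\mathbb EE_t=\sum_{s<t}\sigma_sq_s(0),\qquad \operatorname{Var}E_t\le V. \tag{7}$$

**Step 3: the laws $G_s$.** Fix $b\in(0,1/4]$. Constants in this step and the next depend only on $b$. Let $\hat J$ be a smooth even function with values in $[0,1]$ such that

- $\hat J(0)=0$;
- $\hat J(\omega)=1$ for $b\le|\omega|\le1-2b$;
- $\hat J(\omega)=0$ for $|\omega|\ge1-b$.

Its inverse Fourier transform $J$ is a Schwartz function with $J(0)>0$. For $L\ge1$, put $J_L(x)=LJ(Lx)$. Let $\psi_L$ have Fourier transform $\hat J(\omega/L)e^{\omega^2/2}$. Then $\psi_L*\varphi=J_L$, $\int\psi_L=0$, and
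$$(1+x^2)|\psi_L(x)|\le\int\bigl(|\hat\psi_L|+|\hat\psi_L''|\bigr)\le CL^3e^{(1-b)^2L^2/2}\le C'e^{(1-b)L^2/2}. \tag{8}$$

Let $G$ put mass $1-b$ at zero and mass $b$ on a standard Cauchy law. Let $q=G*\varphi$. Then $q(x)\ge c/(1+x^2)$ and $(1-b)\varphi(0)\le q(0)\le\varphi(0)$. Consequently
$$\frac1L\int\frac{J_L^2}{q}=\int\frac{J(y)^2}{q(y/L)}\,dy\le C, \tag{9}$$
and by dominated convergence this integral tends to $\|J\|_2^2/q(0)$ as $L\to\infty$.

Fix a finite $k\le K$ with $U'=\sum_{s<k}\sigma_s^2L_s\ge V$. Each term $\sigma_s^2L_s$ is at most $V$. So if no such $k$ exists, then $U\le2V$ and (5) already proves (i). For $s<k$ and real numbers $h_s$, put
$$G_s=G+a_s\psi_{L_s}(x)\,dx,\qquad a_s=h_s\sigma_s/\sqrt{U'} .$$
We have $|a_s|\le\sqrt e\,|h_s|e^{-L_s^2/2}$. By (8), $G_s$ is a probability law whenever $|h_s|\le c\,e^{bL_s^2/2}$. Its convolution with $\varphi$ is $q_s=q+a_sJ_{L_s}$. By (7), for $t\le k$,
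$$\mathbb EE_t=q(0)\sum_{s<t}\sigma_s+\frac{J(0)}{\sqrt{U'}}\sum_{s<t}h_s\sigma_s^2L_s. \tag{10}$$

**Step 4: part (i).** Take $b=1/4$, and compare $h_s\equiv h$ with $h_s\equiv-h$. By (9), the chi-squared divergence of either law of $(Z_s)_{s<k}$ from the law at $h_s\equiv0$ is at most $e^{Ch^2}-1$. Choose an absolute constant $h>0$ so small that the $G_s$ are probability laws and the two laws are within $1/10$ in total variation.

Apply (6) with $\delta=0$, and apply Chebyshev's inequality to (7). Under either law, $\hat E_k$ is within $\Delta/2+3\sqrt V$ of $\mathbb EE_k$ with probability at least $1-2\alpha-1/9>0.68$. The two intervals around these means must therefore intersect. By (10),
$$hJ(0)\sqrt{U'}\le\Delta/2+3\sqrt V .$$
With (5), this gives $\Delta\ge c_\alpha\sqrt{U'}$. Since $\sup_kU'\ge\max(V,U-V)\ge U/2$, part (i) follows, including when $U=\infty$.

**Step 5: part (ii).** Take $k=K$, so that $U'\sim U$. Suppose $\Delta/\sqrt U\to d<\infty$ along a subsequence. Divide the trials $s<K$ into $I$ consecutive blocks, each with $\sum\sigma_s^2L_s\sim U/I$. Give $h_s$ a common value $h^{(i)}$ on block $i$. By Step 3, every fixed $(h^{(i)})\in\mathbb R^I$ is eventually admissible.

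The log-likelihood ratio against zero is
$$\sum_s\log\{1+a_sJ_{L_s}(Z_s)/q(Z_s)\}.$$
Under the law at zero, the terms $a_sJ_{L_s}(Z_s)/q(Z_s)$ are independent and centered. They are uniformly bounded by $C\max_s|a_s|L_s=o(1)$. The limit of (9), Lindeberg's theorem and a second-order expansion show that the family is locally asymptotically normal. Its information matrix is $\|J\|_2^2/\{Iq(0)\}$ times the identity.

Let $t_i$ be the first trial after block $i$, and put
$$T_i=U^{-1/2}\Bigl\{\hat E_{t_i}-q(0)\sum_{s<t_i}\sigma_s\Bigr\},\qquad \chi_i=\frac{J(0)}I\sum_{i'\le i}h^{(i')} .$$
Use (6) with $\delta=\sqrt V$, together with (7) and (10). For every fixed parameter and every $x>d/2$,
$$\limsup P\bigl(\max_i|T_i-\chi_i|>x\bigr)\le\alpha .$$

We now use the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). It applies to a linear parameter of such a family and to any loss with closed, convex, symmetric sublevel sets. It states that the limiting maximum risk, over sufficiently rich finite parameter sets, is at least the risk of the efficient estimator in the normal limit.

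Here the efficient estimator of $(\chi_i)$ has error $\sqrt{v_b}\,\bigl(W(i/I)\bigr)_{i\le I}$, where $v_b=q(0)J(0)^2/\|J\|_2^2$. Therefore
$$P\bigl(\sqrt{v_b}\max_i|W(i/I)|>x\bigr)\le\alpha .$$
As $b\to0$, both $J(0)$ and $\|J\|_2^2$ tend to $1/\pi$, so $v_b\to v$. Letting $I\to\infty$ and $b\to0$ gives $d\ge2w_\alpha\sqrt v$. ∎

## Appendix C. Proof of Theorem 3

Write $\pi$ for a choice of one candidate per position, and $\varepsilon(\pi)$ for the corresponding vector of errors.

**Part (i).** The set $\mathcal U$ is compact, convex and symmetric, and it contains the ball of radius $\sqrt{2\log\min_iN_i}$. It is thus the unit ball of a norm. On the range of $X$, the functional $Xh\mapsto\ell^\top h$ has norm $D$. The Hahn–Banach theorem extends it to the required $f$. The inscribed ball gives the bound on $\|f\|$.

Let $M=\max_\pi f^\top\varepsilon(\pi)$, attained at $\pi^*$, and let $u=\mathbb E\varepsilon(\pi^*)$. Take a set $T$ of positions and a unit vector $a$ supported on $\{e:P_e\subseteq T\}$. As $\pi$ varies, $a^\top\varepsilon(\pi)$ ranges over at most $\prod_{i\in T}N_i$ standard normal variables. Hence
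$$a^\top u\le\mathbb E\max_\pi a^\top\varepsilon(\pi)\le\Bigl(2\sum_{i\in T}\log N_i\Bigr)^{1/2}.$$
Thus $u\in\mathcal U$, and $\mathbb EM=f^\top u\le D$.

The variable $M$ is a convex, $\|f\|$-Lipschitz function of independent standard normals. The median of a convex function of a normal vector is at most its mean (Kwapień, 1994). Gaussian isoperimetry then gives $P(M>D+z_{\alpha/2}\|f\|)\le\alpha/2$. The same holds with $-f$ in place of $f$. For the selected $\pi$, the estimation error is $f^\top\varepsilon(\pi)$, so coverage follows.

**Part (ii).** We first prove a coupling lemma.

**Lemma 1.** *If $\|b\|\le\mu(N)$, then an i.i.d. sample of size $N$ from $\mathcal N(b,\mathrm{Id})$ and one from $\mathcal N(-b,\mathrm{Id})$ can be coupled so that they share a point almost surely.*

*Proof.* Sharing a point is a closed relation. By Strassen (1965), the coupling exists if, for every closed set $F$ of first samples, the second samples related to $F$ have at least the probability of $F$.

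Let $B$ be the union of the $N$ coordinate projections of $F$, a $\sigma$-compact set. Then $F\subseteq B^N$, and the related second samples are those that meet $B$. It suffices to show that
$$P_b(B)^N+P_{-b}(B^c)^N\le1 .$$
Write $\mu=\mu(N)$. By the Neyman–Pearson lemma, the left side is at most $\Phi(\mu+x)^N+\Phi(\mu-x)^N$ for some $x\in[-\infty,\infty]$. Infinite $x$ gives exactly $1$.

Ehrhard's (1983) inequality states that $\Phi^{-1}$ of Gaussian measure is concave under Minkowski combinations of convex sets. Applied to the orthants $(-\infty,y]^N$, it shows that $Q(y)=\Phi^{-1}\{\Phi(y)^N\}$ is concave. Since $Q(\mu)=0$, we get $Q(\mu+x)+Q(\mu-x)\le0$, which is the required inequality. ∎

Let $h$ attain $D$, and put $u=Xh$. Each trial involves at most two positions. So every nonempty $T$ contains a position $i$ with
$$\sum_{e:\,i\in P_e\subseteq T}u_e^2\le4\log N_i .$$
Place such a position last, remove it, and repeat. This orders the positions. Let $\mathcal E_i$ be the set of trials whose last position is $i$. For $h'=\kappa h/\sqrt2$, the restriction $b_i$ of $Xh'$ to $\mathcal E_i$ has norm at most $\mu(N_i)$.

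In scenario $\pm$, give every candidate for position $i$ the effect $\pm h'_i$, and select candidates in the order just constructed. At step $i$, the results on $\mathcal E_i$ for the $N_i$ candidates are i.i.d. $\mathcal N(\pm b_i,\mathrm{Id})$, independently of earlier steps. Draw a partner sample from the conditional law given by Lemma 1. Select the candidate whose result is the lexicographically smallest shared point. If $\mathcal E_i$ is empty, select any candidate.

The selected blocks are independent and have the same laws in both scenarios, so $Y$ has the same law in both. A valid interval must then contain both targets $\pm\ell^\top h'$ with probability at least $1-2\alpha$.

**Part (iii).** Choose the maximizer so that $Xh=\sqrt{2\log N}\,a$, where $a$ does not depend on $N$. Then $\sum_{P_e\subseteq T}a_e^2\le|T|$ for all $T$. In scenario $\pm$, give the candidates the effects $\pm(1-\delta)h$.

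Every potential result of trial $e$ has density at least $p_e/2$ on $[-1,1]$, where
$$p_e=2\varphi\bigl((1-\delta)|x_e^\top h|+1\bigr)=N^{-(1-\delta)^2a_e^2+o(1)} .$$
We can therefore mark the potential results independently, with probabilities $p_e$, so that given all the marks, the marked results are independent and uniform on $[-1,1]$.

Let $Z$ count the choices $\pi$ whose results are all marked. We use the second moment method, as for subgraph counts in random graphs. Grouping pairs of choices by the set $T$ of positions where they agree,
$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le1+\sum_{T\ne\emptyset}N^{-|T|}\prod_{e:P_e\subseteq T}p_e^{-1}\le1+\sum_{T\neq\emptyset}N^{-\{1-(1-\delta)^2\}|T|+o(1)}\to1 .$$
Thus $P(Z>0)\to1$. Select the first fully marked choice when one exists. On that event, $Y$ is uniform on the same cube in both scenarios. ∎
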